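\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title[Ambient and Poincar\'e metrics from a first-order equation]
{Ambient and Poincar\'e metrics for CR $3$-manifolds from a first-order equation for connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand\pa{\partial}
\newcommand\ol{\overline}
\newcommand\wt{\widetilde}
\newcommand\bt{\boldsymbol{\theta}}
\newcommand\OT{O_\Theta}
\newcommand\gF{g^{\mathrm F}_\theta}
\newcommand\calC{\mathcal C}
\newcommand\calG{\mathcal G}
\newcommand\calR{\mathcal R}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theorem}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}
\newtheorem{rem}[lem]{\it Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Marugame proved that the Fefferman space of a strictly pseudoconvex CR $3$-manifold has a Poincar\'e metric and an ambient metric that are determined to infinite order by equations of Einstein-Maxwell type and self-duality conditions. We give a short proof which does not presuppose the self-dual Einstein ACH metric. Taking an $SO(3)$-connection as the unknown, we replace the overdetermined second-order equations for that metric by a determined quadratic system of first order. Its formal solution is found by a triangular recursion with no exceptional orders and no compatibility conditions.
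\end{abstract}
\maketitle

\section{Introduction}

Fefferman and Graham \cite{FG} attach to a conformal manifold two formal metrics, a Ricci-flat ambient metric and an Einstein Poincar\'e metric. In even dimensions the conformal structure determines only finitely many terms of their expansions. This limits the order of the invariants obtained from them, such as the GJMS operators \cite{GJMS}. CR geometry inherits the limitation, because the Fefferman space $(\calC,[\gF])$ of a CR manifold $M$, a circle bundle with a Lorentzian conformal structure \cite{F,Lee1}, has even dimension.

For $\dim M=3$, Marugame \cite{Mar2} removed the limitation by changing the equations. He considers $S^1$-invariant Poincar\'e metrics $g'$ for which a fixed multiple $K$ of the generator of the action is a unit timelike field, and regards $F_{ab}=-2\nabla'_aK_b$ as a Maxwell field. His equations involve a tensor $E'$ of Einstein-Maxwell type and the anti-self-dual parts of $F$ and of a modified curvature tensor $L$. These tensors are defined in \S\ref{sec-def}, and their ambient counterparts in \S\ref{sec-amb-def}. Our purpose is to give a simpler proof of his two theorems.

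\begin{theorem}[{\cite[Theorem 1.2]{Mar2}}]\label{Poincare}
The Fefferman space $(\calC,[\gF])$ of any strictly pseudoconvex CR $3$-manifold is the conformal infinity of an even $S^1$-invariant Poincar\'e metric $g'$ on $\calC\times(0,\epsilon)_r$ such that
\[
E'_{ab}=O(r^\infty),\qquad L^-_{abcd}=O(r^\infty),\qquad F^-_{ab}=O(r^\infty).
\]
Two such metrics agree modulo $O(r^\infty)$ after pull-back by an $S^1$-equivariant diffeomorphism which is the identity on $\calC\times\{0\}$. For each contact form $\theta$, the Taylor coefficients of the normal form of $g'$ relative to $\gF$ are universal polynomials in the Tanaka-Webster curvature and torsion and their covariant derivatives.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.3]{Mar2}}]\label{ambient}
Let $\calG$ be the metric bundle of the same Fefferman space. Then $\wt\calG=\calG\times(-\epsilon_0,\epsilon_0)_\rho$ carries an $S^1$-invariant straight pre-ambient metric $\wt g$ such that $\wt g(\wt K,\wt K)=\wt\rho/4$ and
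\[
\wt E_{AB}=O(\rho^\infty),\qquad \wt L^-_{ABCD}=O(\rho^\infty),\qquad (\wt F')^-_{AB}=O(\rho^\infty).
\]
Two such metrics agree modulo $O(\rho^\infty)$ after pull-back by a $\mathbb C^*$-equivariant diffeomorphism which is the identity on $\calG\times\{0\}$. For each $\theta$, the Taylor coefficients of the normal form of $\wt g$ relative to $\gF$ are universal in the same sense.
\end{theorem}

As shown in \cite[\S5.5]{Mar2}, Theorem \ref{ambient} yields an ambient construction of the CR invariant powers of the sublaplacian of all orders, first obtained by Gover-Graham \cite{GG}.

The main difficulty in these theorems is to find the quotient of $g'$ by $S^1$, which is a self-dual Einstein asymptotically complex hyperbolic (ACH) metric. The proof in \cite{Mar2} takes its existence and uniqueness from \cite{Mar1}. There the second-order Einstein equation is solved on the basis of Matsumoto's curvature computations \cite{Mat}. Additional normalizations by $W^-$ are needed at orders $4$ and $6$, and self-duality at the other orders is deduced from a Bianchi identity. For real analytic $M$, the metric had been constructed earlier by Biquard \cite{B} with twistor methods.

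We use none of these results. Instead we look for a family $\gamma=\gamma(r)$ of $SO(3)$-connections on $M$ satisfying
\begin{equation}\label{flow}
d_M\gamma+\frac12\gamma\times\gamma=\frac14D\gamma\times D\gamma,\qquad D:=r\pa_r .
\end{equation}
The three components of $D\gamma$, together with $2dr/r$, are then an orthonormal coframe of a self-dual Einstein metric, and the ACH metrics in question all arise in this way. The system \eqref{flow} has nine equations for nine unknowns. Its linearization at order $m$ is the triangular map \eqref{indicial}, which is invertible for every $m\ge1$. Existence, uniqueness, evenness and universality follow at once, and the step $m=2$ supplies the only explicit coefficients that we need. In particular, we never expand the Ricci or Weyl tensor in terms of the metric, and we need no theory of $\Theta$-structures.

The description of self-dual Einstein metrics by connections goes back to Pleba\'nski \cite{P}, Samuel \cite{S} and Capovilla-Jacobson-Dell \cite{CJD}; our proof of it (Lemma \ref{Plebanski}) follows Fine \cite{Fi}. Radial expansions of such connections were studied in the asymptotically real hyperbolic case by Fine-Herfray-Krasnov-Scarinci \cite{FHKS}. Our contribution is the solution of \eqref{flow} with CR boundary data and its use for the two theorems. The remaining ideas come from \cite{Mar2}: the Kaluza-Klein splitting of $g'$, the recursion for the Maxwell field, the reflection argument for evenness, and the passage to the cone. We prove these steps here as well. The facts that we quote are classical: the pseudohermitian structure equations and the Fefferman metric, the decomposition of curvature in dimension four, the curvature of submersions and warped products, and the normal forms of \cite{FG}.

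\medskip

Section 2 fixes our conventions for CR manifolds and formal series. In \S3 we solve \eqref{flow} and the self-dual Maxwell equation. Theorem \ref{Poincare} is proved in \S4 and Theorem \ref{ambient} in \S5.

\medskip

{\it Notation}: The indices $i,j,\dots$ refer to $X=M\times(0,\epsilon)$, the indices $a,b,\dots$ to $X'=\calC\times(0,\epsilon)$, and $A,B,\dots$ to $\wt\calG$. We put $T_{[ab]}=\frac12(T_{ab}-T_{ba})$, and for $1$-forms $\xi\wedge\zeta=\xi\otimes\zeta-\zeta\otimes\xi$ and $\xi\cdot\zeta=\frac12(\xi\otimes\zeta+\zeta\otimes\xi)$. The unit sphere has curvature $R_{ijkl}=2g_{k[i}g_{j]l}$. For triples of forms, $(\xi\times\zeta)^1=\xi^2\wedge\zeta^3-\xi^3\wedge\zeta^2$, and cyclically. As usual, the diffeomorphisms in the uniqueness statements need only be defined near $r=0$ or $\rho=0$.

\section{CR $3$-manifolds and formal expansions}

\subsection{The Tanaka-Webster connection and the Fefferman metric}
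We refer to \cite{Lee1,Lee2} for this material. Let $M$ be a strictly pseudoconvex CR $3$-manifold and $\theta$ a contact form with positive Levi form. Take a local unitary frame $Z_1$ of $T^{1,0}M$, and let $(\theta,\theta^1,\theta^{\ol1})$ be dual to $(T,Z_1,Z_{\ol1})$, where $T$ is the Reeb field. The Tanaka-Webster connection form $\omega_1{}^1$ is purely imaginary, and its torsion $A_{11}=\ol{A_{\ol1\ol1}}$ and scalar curvature $R$ appear in the structure equations
\begin{equation}\label{structure}
\begin{gathered}
d\theta=i\theta^1\wedge\theta^{\ol1},\qquad
d\theta^1+\omega_1{}^1\wedge\theta^1=A_{\ol1\ol1}\,\theta\wedge\theta^{\ol1},\\
d\omega_1{}^1=R\,\theta^1\wedge\theta^{\ol1}+A_{11,\ol1}\,\theta^1\wedge\theta-A_{\ol1\ol1,1}\,\theta^{\ol1}\wedge\theta .
\end{gathered}
\end{equation}
The Fefferman space $\calC$ is the circle bundle of the canonical bundle of $M$. With the fiber coordinate $s$ defined by the section $\theta\wedge\theta^1$, set
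\[
\sigma:=\frac23\Bigl(ds+i\omega_1{}^1-\frac R4\theta\Bigr),\qquad
\gF:=2\theta^1\cdot\theta^{\ol1}+2\theta\cdot\sigma,\qquad K:=\frac32\frac{\pa}{\pa s}.
\]
These are globally defined, and the conformal class of $\gF$ does not depend on $\theta$. We have $\sigma(K)=1$ and $K\lrcorner\,\gF=\theta$. By \eqref{structure}, $d\sigma$ is a $2$-form on $M$ with
\begin{equation}\label{dsigma}
d\sigma\equiv\frac i2R\,\theta^1\wedge\theta^{\ol1}\mod\theta .
\end{equation}

\subsection{Weighted orders}
Until the end of \S3, tensors depending on $r$ are formal Laurent series in $r$ with smooth coefficients, and $d_M$ is the exterior derivative at fixed $r$. Put
\[
\bt^0:=\frac{\theta}{r^2},\qquad \bt^1:=\frac{\theta^1}{r},\qquad \bt^{\ol1}:=\frac{\theta^{\ol1}}{r},\qquad
k_0:=(\bt^0)^2+2\bt^1\cdot\bt^{\ol1},
\]
and abbreviate $\bt^{01}=\bt^0\wedge\bt^1$, and so on. A tensor on $M$ is $\OT(r^m)$ if its components in this coframe are $O(r^m)$. Thus a covariant $l$-tensor without negative powers of $r$ is $\OT(r^l)$, while a $1$-form which is $\OT(r^m)$ is $O(r^{m-2})$ in the ordinary sense. Weighted orders add under products. They are not lowered by $D$ or $d_M$, since for a function $f$ on $M$ we have
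\begin{equation}\label{rules}
\begin{aligned}
D(r^mf\bt^0)&=(m-2)r^mf\bt^0, & d_M(r^mf\bt^0)&=ir^mf\bt^{1\ol1}+\OT(r^{m+1}),\\
D(r^mf\bt^1)&=(m-1)r^mf\bt^1, & d_M(r^mf\bt^1)&=\OT(r^{m+1}).
\end{aligned}
\end{equation}
We call a series {\it universal} if the coefficients of its components are polynomials, independent of $M$ and $\theta$, in $R$, $A_{11}$, $A_{\ol1\ol1}$ and their covariant derivatives.

\section{$SO(3)$-connections and the self-dual equations}

\subsection{The self-dual Einstein equation in terms of a connection}
Let $g$ be a Riemannian metric on an oriented $4$-manifold, with curvature operator $\calR(\Xi)_{kl}=\frac12\Xi^{ij}R_{ijkl}$ on $2$-forms. The restriction of $\calR$ to $\Lambda^-$ has two blocks, $W^-+\mathrm{Scal}/12$ and the trace-free Ricci tensor \cite{AHS}. Hence the pair of equations $\mathrm{Ric}+\frac32g=0$, $W^-=0$ is equivalent to
\begin{equation}\label{SDE}
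\calR(\Xi)=-\frac12\Xi\qquad\text{for all }\Xi\in\Lambda^-.
\end{equation}
Given an oriented orthonormal coframe $(e^1,\dots,e^4)$, write $e=(e^1,e^2,e^3)$. The triple
\[
\Sigma:=e^4\wedge e+\frac12e\times e
\]
is a frame of $\Lambda^-$. Define the Levi-Civita forms by $\nabla e^i=-\sum_j\varpi_{ij}\otimes e^j$, and put
\[
\gamma_{\mathrm{LC}}:=-(\varpi_{23}+\varpi_{41},\ \varpi_{31}+\varpi_{42},\ \varpi_{12}+\varpi_{43}).
\]

\begin{lem}[\cite{P,CJD,Fi}]\label{Plebanski}
The metric $g$ satisfies \eqref{SDE} if and only if there is a triple $\gamma$ of $1$-forms with
\begin{equation}\label{perfect}
d\gamma+\frac12\gamma\times\gamma=\frac12\Sigma .
\end{equation}
In that case $\gamma=\gamma_{\mathrm{LC}}$.
\end{lem}
\begin{proof}
Cartan's two structure equations give
\[
d\Sigma+\gamma_{\mathrm{LC}}\times\Sigma=0,\qquad
d\gamma_{\mathrm{LC}}+\frac12\gamma_{\mathrm{LC}}\times\gamma_{\mathrm{LC}}=-\calR(\Sigma).
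\]
So it suffices to show that \eqref{perfect} forces $\xi:=\gamma-\gamma_{\mathrm{LC}}$ to vanish. Differentiating \eqref{perfect} gives $d\Sigma+\gamma\times\Sigma=0$, whence $\xi\times\Sigma=0$. The operators $I_p\zeta:=-*(\zeta\wedge\Sigma^p)$, $p=1,2,3$, on $1$-forms obey the quaternion relations. The first component of $\xi\times\Sigma=0$ reads $I_3\xi^2=I_2\xi^3$, and applying $I_1$ we get $I_2\xi^2+I_3\xi^3=0$. By cyclic symmetry any two of $I_1\xi^1,I_2\xi^2,I_3\xi^3$ have sum zero, so $\xi=0$.
\end{proof}

The proof uses only differentiation and linear algebra, so it applies to formal metrics. Orient $X$ by $\theta\wedge d\theta\wedge dr$, and consider
\begin{equation}\label{ACH}
g=4\frac{dr^2}{r^2}+k,\qquad k=k_0+\OT(r),
\end{equation}
where $k$ is a series of symmetric $2$-tensors on $M$. Take $e^4=2dr/r$, and let $e$ be an oriented orthonormal coframe of $k$. If $\gamma$ has no $dr$-component, then $d\gamma=\frac12e^4\wedge D\gamma+d_M\gamma$. For such $\gamma$, therefore,
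\begin{equation}\label{split}
\text{\eqref{perfect} holds}\quad\Longleftrightarrow\quad e=D\gamma\ \text{ and \eqref{flow} holds}.
\end{equation}

\subsection{Formal solution of the connection equation}
We write
\begin{equation}\label{alpha-beta}
\gamma^1+i\gamma^2=\sqrt2\,\beta,\qquad \gamma^3=\alpha-i\omega_1{}^1 .
\end{equation}
Then \eqref{flow} becomes $\Phi=\Psi=0$, where
\begin{align*}
\Phi&:=d_M\alpha-i\,d\omega_1{}^1+i\beta\wedge\ol\beta-\frac i2D\beta\wedge D\ol\beta,\\
\Psi&:=d_M\beta+\omega_1{}^1\wedge\beta+i\alpha\wedge\beta-\frac i2D\alpha\wedge D\beta .
\end{align*}
These equations make sense globally if $\alpha$ is a real $1$-form on $M$ and $\beta$ is a $T^{1,0}M$-valued $1$-form, written in the frame $Z_1$. Then $\Phi$ is a real $2$-form and $\Psi$ is a $T^{1,0}M$-valued $2$-form.

\begin{prop}\label{connection}
The system $\Phi=\Psi=0$ has exactly one formal solution with
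\begin{equation}\label{leading}
\alpha=-\frac12\bt^0+\OT(r),\qquad \beta=-\bt^1+\OT(r).
\end{equation}
It is universal, $\alpha$ is even in $r$, $\beta$ is odd in $r$, and
\begin{equation}\label{second}
D\alpha=\bt^0+\OT(r^3),\qquad
D\beta=\Bigl(1-\frac{r^2}4R\Bigr)\bt^1+ir^2A_{\ol1\ol1}\bt^{\ol1}+\OT(r^3).
\end{equation}
\end{prop}
\begin{proof}
For the pair $(\alpha,\beta)=(-\frac12\bt^0,-\bt^1)$ we have $(D\alpha,D\beta)=(\bt^0,\bt^1)$, and \eqref{structure} gives
\begin{equation}\label{error}
\Phi=-i\,d\omega_1{}^1=-ir^2R\,\bt^{1\ol1}+\OT(r^3),\qquad \Psi=-r^2A_{\ol1\ol1}\bt^{0\ol1}.
\end{equation}
Now take any pair satisfying \eqref{leading}, let $m\ge1$, and add to it
\[
\delta\alpha=r^m(a_0\bt^0+a_1\bt^1+\ol{a_1}\,\bt^{\ol1}),\qquad
\delta\beta=r^m(b_0\bt^0+b_1\bt^1+b_2\bt^{\ol1}),
\]
where the coefficients are independent of $r$ and $a_0$ is real. Modulo $\OT(r^{m+1})$, the resulting changes are
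\begin{align*}
\delta\Phi&\equiv d_M\delta\alpha-\frac i2\Bigl((D+2)\delta\beta\wedge\bt^{\ol1}+\bt^1\wedge(D+2)\ol{\delta\beta}\Bigr),\\
\delta\Psi&\equiv d_M\delta\beta-\frac i2\Bigl((D+2)\delta\alpha\wedge\bt^1+\bt^0\wedge(D+1)\delta\beta\Bigr).
\end{align*}
By \eqref{rules}, this says
\begin{equation}\label{indicial}
\begin{aligned}
\delta\Phi&\equiv ir^m\Bigl[\bigl(a_0-(m+1)\operatorname{Re}b_1\bigr)\bt^{1\ol1}
+\frac m2\ol{b_0}\,\bt^{01}-\frac m2b_0\bt^{0\ol1}\Bigr],\\
\delta\Psi&\equiv ir^m\Bigl[\Bigl(b_0+\frac{m+1}2\ol{a_1}\Bigr)\bt^{1\ol1}
-\frac m2(a_0+b_1)\bt^{01}-\frac m2b_2\bt^{0\ol1}\Bigr].
\end{aligned}
\end{equation}
The right-hand side is a linear map between real vector bundles of rank $9$. On its kernel we find in turn $b_0=b_2=0$, $a_1=0$, $b_1=-a_0$ and $(m+2)a_0=0$. Hence it is an isomorphism for every $m\ge1$.

Consequently, if $\Phi,\Psi=\OT(r^m)$, exactly one correction of order $m$ achieves $\Phi,\Psi=\OT(r^{m+1})$. Existence and uniqueness follow by induction. So does universality, because \eqref{indicial} has constant coefficients, and $\Phi,\Psi$ are universal whenever $\alpha,\beta$ are, by \eqref{structure}. The pair $(\alpha(-r),-\beta(-r))$ solves the same problem, which proves the parity statement. Finally, by \eqref{error} the correction of order $1$ is zero, and that of order $2$ is
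\[
a_0=-b_1=\frac R4,\qquad b_2=iA_{\ol1\ol1},\qquad a_1=b_0=0 .
\]
Applying $D$ gives \eqref{second}.
\end{proof}

\begin{rem}
If $A_{11}=0$ and $R$ is constant, the series terminate: one checks directly that $\alpha=-\frac12(r^{-1}-Rr/4)^2\theta$ and $\beta=-(r^{-1}+Rr/4)\theta^1$.
\end{rem}

\subsection{The metric defined by the connection}
We now recover the self-dual Einstein ACH metric of \cite{Mar1}, in normal form.

\begin{theorem}\label{metric}
Exactly one formal metric of the form \eqref{ACH} satisfies \eqref{SDE}. It is given by
\begin{equation}\label{k}
k=(D\alpha)^2+2D\beta\cdot D\ol\beta
\end{equation}
with $(\alpha,\beta)$ as in Proposition \ref{connection}. In particular, $k$ is even and universal, and $k=k_0+\OT(r^2)$.
\end{theorem}
\begin{proof}
The tensor \eqref{k} has the oriented orthonormal coframe $e=D\gamma$, so it gives a solution by \eqref{split} and Lemma \ref{Plebanski}.

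Conversely, let $g$ be a solution. We may work locally on $M$. The Gram-Schmidt process gives an orthonormal coframe of $k$ with
\begin{equation}\label{coframe}
e^1+ie^2=\sqrt2\,\bt^1+\OT(r),\qquad e^3=\bt^0+\OT(r).
\end{equation}
We first make it parallel in the $r$-direction. Write $De=Se$, so that $S=-\mathrm{diag}(1,1,2)+O(r)$, and let $p,q$ run over $1,2,3$. Since $de^4=0$, Cartan's lemma gives $\varpi_{p4}=\sum_qN_{pq}e^q$ with $N$ symmetric. Inserting $r\pa_r$ into $de^p=-\sum_j\varpi_{pj}\wedge e^j$, we get
\[
S=2N-r\Gamma,\qquad \Gamma_{pq}:=\varpi_{pq}(\pa_r).
\]
The skew part of $S$ is $O(r)$, so the skew matrix $\Gamma$ has no pole at $r=0$. The problem $\pa_rQ=Q\Gamma$, $Q|_{r=0}=\mathrm{id}$ therefore has an $SO(3)$-valued power series solution. Replacing $e$ by $Qe$, we keep \eqref{coframe} and obtain $\nabla_{\pa_r}e^i=0$ for all $i$.

In this coframe $\gamma=\gamma_{\mathrm{LC}}$ has no $dr$-component. By Lemma \ref{Plebanski} and \eqref{split}, it solves \eqref{flow} and $D\gamma=e$. The last equation determines $\gamma$ term by term, up to $1$-forms independent of $r$. Such forms, and also $\omega_1{}^1$, are $\OT(r)$. Hence \eqref{coframe} implies that the pair \eqref{alpha-beta} satisfies \eqref{leading}. It is thus the solution of Proposition \ref{connection}, and \eqref{k} follows.
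\end{proof}

\subsection{The self-dual Maxwell field}
Let $g$ be the metric of Theorem \ref{metric}.

\begin{prop}\label{Maxwell}
There is exactly one series of real $1$-forms $\eta=-\bt^0+\OT(r^2)$ on $M$ for which the $2$-form $d\sigma+d\eta$ on $X$ is self-dual. It is even and universal, and $\eta=-\bt^0+\OT(r^3)$.
\end{prop}
\begin{proof}
Let $\star$ be the Hodge operator of $k$ on $M$, so that $\star e=\frac12e\times e$. It is even and universal, and preserves weighted orders. The self-dual $2$-forms are those of the form $\star\zeta-e^4\wedge\zeta$ with $\zeta$ a $1$-form on $M$. Since $d\eta=\frac12e^4\wedge D\eta+d_M\eta$, the equation to be solved is
\begin{equation}\label{Maxwell-eq}
d\sigma+d_M\eta+\frac12\star D\eta=0 .
\end{equation}
By \eqref{second} and \eqref{dsigma}, we have modulo $\OT(r^3)$
\[
\star\bt^0\equiv\star D\alpha=iD\beta\wedge D\ol\beta\equiv i\Bigl(1-\frac{r^2}2R\Bigr)\bt^{1\ol1}\equiv d_M\bt^0-d\sigma .
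\]
So $\eta=-\bt^0$ solves \eqref{Maxwell-eq} modulo $\OT(r^3)$. By \eqref{rules}, adding $r^m(c_0\bt^0+c_1\bt^1+\ol{c_1}\,\bt^{\ol1})$ to $\eta$ changes the left-hand side of \eqref{Maxwell-eq} by
\[
\frac{r^m}2\star\Bigl(mc_0\bt^0+(m-1)(c_1\bt^1+\ol{c_1}\,\bt^{\ol1})\Bigr)+\OT(r^{m+1}).
\]
This map is invertible for $m\ge2$, and the correction of order $2$ is zero. Induction gives existence, uniqueness and universality. Since $\eta(-r)$ solves the same problem, $\eta$ is even.
\end{proof}

\section{Construction of the Poincar\'e metric}

\subsection{$S^1$-invariant Poincar\'e metrics and their equations}\label{sec-def}
The definitions in this subsection are those of \cite{Mar2}.

\begin{dfn}
An {\it $S^1$-invariant Poincar\'e metric} is an $S^1$-invariant metric $g'$ on $X'=\calC\times(0,\epsilon)_r$ with the following properties: $g'(K,K)=-1$; the tensor $r^2g'$ extends smoothly to $r=0$ as a Lorentzian metric; and at $r=0$ one has $r^2g'|_{T\calC}\in[\gF]$ and $|dr|^2_{r^2g'}=1/4$.
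\end{dfn}

For each $\theta$, a unique germ of diffeomorphism fixing the boundary pointwise brings $g'$ to the {\it normal form}
\begin{equation}\label{normal}
g'=\frac{4dr^2+g_r}{r^2},\qquad g_0=\gF,
\end{equation}
where $g_r$ is a smooth family of metrics on $\calC$. The metric is {\it even} if the Taylor series of $g_r$ is even, a condition which does not depend on $\theta$. Both facts hold for all asymptotically hyperbolic metrics \cite[Chapter 4]{FG}. Being unique, the diffeomorphism commutes with $S^1$.

Put $\omega:=-K\lrcorner\,g'$. This form is invariant and $\omega(K)=1$, so
\[
g:=g'+\omega^2,\qquad F:=d\omega
\]
are the pull-backs of a Riemannian metric and a closed $2$-form on $X$. We identify tensors on $X$ with their pull-backs. We have $F_{ab}=-2\nabla'_aK_b$, and we write $F^2_{ab}=F_{ac}F_b{}^c$ and $|F|^2=F_{ab}F^{ab}$. The tensors in Theorem \ref{Poincare} are
\begin{align}
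E'_{ab}&:=R'_{ab}+\frac32g'_{ab}-\frac12F^2_{ab}-\frac14(|F|^2-6)K_aK_b,\label{E}\\
L_{abcd}&:=R'_{abcd}-K_{[a}\nabla'_{b]}F_{cd}-K_{[c}\nabla'_{d]}F_{ab}-K_{[a}F^2_{b][c}K_{d]}\label{L}\\
&\qquad+\frac12F_{c[a}F_{b]d}+g_{c[a}g_{b]d}.\notag
\end{align}
Here
\begin{equation}\label{gg}
g_{c[a}g_{b]d}=g'_{c[a}g'_{b]d}-2K_{[a}g'_{b][c}K_{d]},
\end{equation}
so \eqref{L} is the tensor of \cite[\S4.5]{Mar2} with its terms regrouped. Orient $X'$ so that $\mu:=K\lrcorner\,vol_{g'}$ equals $vol_g$. For $U=F$ or $L$, set
\[
U^-:=\frac12(U-*U),\qquad (*U)_{ab\cdots}:=\frac12\mu_{ab}{}^{ef}U_{ef\cdots}.
\]

\subsection{Reduction of the equations to the base}

\begin{prop}\label{reduction}
Modulo $O(r^\infty)$, the equations $F^-=0$, $L^-=0$ hold if and only if $F$ is self-dual on $(X,g)$ and $g$ satisfies \eqref{SDE}. They imply $E'=0$.
\end{prop}
\begin{proof}
The Killing identity $K^aR'_{abcd}=\nabla'_b\nabla'_cK_d$, its contraction with $K^b$, and the derivative of $K^cF_{cd}=0$ give
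\begin{equation}\label{Killing}
K^aR'_{abcd}=-\frac12\nabla'_bF_{cd},\qquad K^b\nabla'_bF_{cd}=0,\qquad K^c\nabla'_bF_{cd}=-\frac12F^2_{bd}.
\end{equation}
Identify $TX$ with $K^\perp$. O'Neill's formulas for the submersion $X'\to X$ \cite[Chapter 7]{ON} state that the horizontal part of $\nabla'$ on horizontal lifts is $\nabla$, and that $R'(V,W,V,W)=R(V,W,V,W)+\frac34F(V,W)^2$ for $V,W\in K^\perp$. In polarized form,
\begin{equation}\label{ONeill}
R'_{ijkl}=R_{ijkl}+\frac12F_{ij}F_{kl}-\frac12F_{k[i}F_{j]l}.
\end{equation}

By \eqref{Killing}, the contractions of $K^a$ with the six terms of \eqref{L} are
\[
-\tfrac12\nabla'_bF_{cd},\quad \tfrac12\nabla'_bF_{cd},\quad \tfrac12K_{[c}F^2_{d]b},\quad -\tfrac12K_{[c}F^2_{d]b},\quad 0,\quad 0,
\]
and their sum is zero. As $L_{abcd}=L_{[ab][cd]}=L_{cdab}$, it follows from \eqref{ONeill} that $L$ is the pull-back of
\[
R_{ijkl}+g_{k[i}g_{j]l}+\frac12F_{ij}F_{kl}.
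\]
If $F$ is self-dual, the contraction of this tensor with $\Xi^{ij}$, for $\Xi\in\Lambda^-$, is $2\calR(\Xi)+\Xi$. This proves the first assertion.

Next, \eqref{Killing} gives $K^aK^cR'_{abcd}=\frac14F^2_{bd}$. Taking traces of this identity, \eqref{Killing} and \eqref{ONeill}, we obtain
\[
R'_{ij}=R_{ij}+\frac12F^2_{ij},\qquad K^aR'_{aj}=\frac12\nabla^iF_{ij},\qquad K^aK^bR'_{ab}=\frac14|F|^2 .
\]
The corresponding components of $E'$ are thus $R_{ij}+\frac32g_{ij}$, $\frac12\nabla^iF_{ij}$ and $0$. The first vanishes by \eqref{SDE}, and the second because a closed self-dual form is coclosed.
\end{proof}

\subsection{Proof of Theorem \ref{Poincare}}\label{sec-proof}
{\it Existence.} Fix $\theta$, and take $k$ and $\eta$ from Theorem \ref{metric} and Proposition \ref{Maxwell}. Put $\omega:=\sigma+\eta$ and
\begin{equation}\label{gr}
g_r:=r^2(k-\omega^2)=2(rD\beta)\cdot(rD\ol\beta)+r^2(D\alpha-\omega)\cdot(D\alpha+\omega).
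\end{equation}
By \eqref{second} and $\eta=-\bt^0+\OT(r^3)$, we have in the ordinary sense
\[
rD\beta=\theta^1+O(r),\qquad r^2(D\alpha-\omega)=2\theta+O(r),\qquad D\alpha+\omega=\sigma+O(r).
\]
Hence $g_r$ is a power series with $g_0=\gF$. It is even and $S^1$-invariant, its components in the coframe $(\theta,\theta^1,\theta^{\ol1},\sigma)$ are universal, and $g_r(K,K)=-r^2$.

In terms of $\rho=-2r^2$ we can therefore write it as
\[
\gF+\frac\rho2\sigma^2+\sigma\cdot\xi+\kappa,
\]
where $\xi$ and $\kappa$ are power series in $\rho$, without constant term, of $1$-forms and symmetric $2$-tensors on $M$. Sum $\xi$ and $\kappa$ by Borel's lemma, and call the resulting smooth family $h_\rho$. Since $\gF+\frac\rho2\sigma^2$ is Lorentzian for every $\rho$, so is $h_\rho$ once $\xi$ and $\kappa$ are cut off near $\rho=0$. It is $S^1$-invariant, and
\begin{equation}\label{hKK}
h_\rho(K,K)=\frac\rho2
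\end{equation}
holds exactly, for both signs of $\rho$. Thus $g'=r^{-2}(4dr^2+h_{-2r^2})$ is an even $S^1$-invariant Poincar\'e metric. Its tensors $g$ and $F$ have the expansions $4dr^2/r^2+k$ and $d\sigma+d\eta$, so it satisfies the three equations by Proposition \ref{reduction}.

\smallskip

{\it Uniqueness and universality.} Let $g'$ be any solution and $\theta$ any contact form. Put $g'$ in the normal form \eqref{normal}. We show that the Taylor series of $g_r$ is \eqref{gr}, which proves both assertions.

Evenness gives $g_r=\gF+O(r^2)$. Since $K\lrcorner\,\gF=\theta$ and $\omega(K)=1$, the form $\omega=-r^{-2}K\lrcorner\,g_r$ equals
\[
\omega=\sigma-\bt^0+\psi
\]
for a family $\psi$ of $1$-forms on $M$ which is smooth up to $r=0$. It follows that $g=4dr^2/r^2+k$, where
\[
k=r^{-2}g_r+\omega^2=k_0-2\bt^0\cdot\psi+G,\qquad G:=r^{-2}(g_r-\gF)+(\sigma+\psi)^2 .
\]
The tensor $G$ is smooth up to $r=0$, and it is a tensor on $M$ because $k$, $k_0$ and $\bt^0\cdot\psi$ are. So $\psi=\OT(r)$ and $G=\OT(r^2)$, and $g$ has the form \eqref{ACH}.

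By Proposition \ref{reduction} and Theorem \ref{metric}, the expansion of $k$ is \eqref{k}. In particular $k-k_0=\OT(r^2)$, which forces $\psi=\OT(r^2)$. Proposition \ref{Maxwell} now applies to $\omega-\sigma$ and shows that its expansion is $\eta$. Hence $g_r=r^2(k-\omega^2)$ has the expansion \eqref{gr}. \qed

\section{Construction of the ambient metric}

\subsection{Straight pre-ambient metrics and their equations}\label{sec-amb-def}
The representative $\gF$ trivializes the metric bundle as $\calG\cong\calC\times(0,\infty)_t$. The dilations in $t$ and the circle action combine to an action of $\mathbb C^*$ on $\wt\calG$. Let $E=t\pa_t$, and let $\wt K$ be the lift of $K$. A {\it pre-ambient metric} is a metric $\wt g$ of signature $(4,2)$ on $\wt\calG$, homogeneous of degree $2$, whose pull-back to $\calG\times\{0\}$ is $t^2\gF$. It is {\it straight} if $\wt\nabla E=\mathrm{id}$.

By \cite[Chapters 2 and 3]{FG}, a unique germ of dilation-equivariant diffeomorphism fixing $\calG\times\{0\}$ pointwise brings a straight pre-ambient metric to the {\it normal form}
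\begin{equation}\label{ambient-normal}
\wt g=2\rho\,dt^2+2t\,dt\cdot d\rho+t^2h_\rho,\qquad h_0=\gF,
\end{equation}
and every metric of this form is straight. If $\wt g$ is $S^1$-invariant, uniqueness makes the diffeomorphism $\mathbb C^*$-equivariant. We have $\wt\rho:=\wt g(E,E)=2\rho t^2$, so the condition $\wt g(\wt K,\wt K)=\wt\rho/4$ is exactly \eqref{hKK}. We assume both the invariance and this condition from now on.

On $\{\rho<0\}$, the substitution $\rho=-2r^2$, $u=2rt$ turns \eqref{ambient-normal} into the cone
\begin{equation}\label{cone}
\wt g=-du^2+\lambda g',\qquad \lambda:=\frac{u^2}4=-\frac{\wt\rho}4,\qquad g'=\frac{4dr^2+h_{-2r^2}}{r^2},
\end{equation}
and $g'$ is an even $S^1$-invariant Poincar\'e metric in normal form.

Following \cite{Mar2}, put $\wt F_{AB}:=-2\wt\nabla_A\wt K_B$, $\wt F^2_{AB}:=\wt F_{AC}\wt F_B{}^C$, $\Omega_{AB}:=2E_{[A}\wt K_{B]}$, and
\begin{align*}
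\wt F'_{AB}&:=-\frac4{\wt\rho}\wt F_{AB}-\frac8{\wt\rho^{\,2}}\Omega_{AB},\\
\wt E_{AB}&:=\wt R_{AB}+\frac2{\wt\rho}(\wt F^2_{AB}-\wt g_{AB})-\frac4{\wt\rho^{\,2}}(|\wt F|^2-6)\wt K_A\wt K_B,\\
\wt L_{ABCD}&:=-\frac4{\wt\rho}\wt R_{ABCD}-\frac{16}{\wt\rho^{\,2}}\bigl(\wt K_{[A}\wt\nabla_{B]}\wt F_{CD}+\wt K_{[C}\wt\nabla_{D]}\wt F_{AB}\bigr)\\
&\qquad+\frac8{\wt\rho^{\,2}}\wt g_{C[A}\wt g_{B]D}+\frac{16}{\wt\rho^{\,3}}E_{[A}\wt g_{B][C}E_{D]}\\
&\qquad+\frac8{\wt\rho^{\,2}}\wt F_{C[A}\wt F_{B]D}+\frac{16}{\wt\rho^{\,3}}\bigl(\wt F_{C[A}\Omega_{B]D}-\wt F_{D[A}\Omega_{B]C}\bigr)\\
&\qquad+\frac{64}{\wt\rho^{\,3}}\wt K_{[A}\wt F^2_{B][C}\wt K_{D]}.
\end{align*}
Orient $\wt\calG$ by $du\wedge vol_{g'}$ and let $\wt\mu:=\wt K\lrcorner\,(E\lrcorner\,vol_{\wt g})$. For $U=\wt F'$ or $\wt L$, set $U^-:=\frac12(U-*U)$, where now $(*U)_{AB\cdots}:=-\wt\rho^{\,-1}\wt\mu_{AB}{}^{PQ}U_{PQ\cdots}$.

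\subsection{Comparison with the Poincar\'e metric}

\begin{prop}\label{dictionary}
On $\{\rho<0\}$, the tensors $\wt E$, $\wt L^-$ and $(\wt F')^-$ are the pull-backs of $E'$, $L^-$ and $F^-$.
\end{prop}
\begin{proof}
We omit pull-backs from the notation. We have $E=u\pa_u$, and \eqref{cone} together with the curvature formula for a warped product \cite[Chapter 7]{ON} gives
\begin{equation}\label{cone-rules}
\begin{aligned}
g'_{ab}&=\lambda^{-1}(\wt g_{AB}-\wt\rho^{\,-1}E_AE_B), & K_a&=\lambda^{-1}\wt K_A,\\
R'_{abcd}&=\lambda^{-1}\wt R_{ABCD}-\tfrac12g'_{c[a}g'_{b]d}, & R'_{ab}&=\wt R_{AB}-g'_{ab}.
\end{aligned}
\end{equation}
Since $\wt\nabla_A\wt\rho=2E_A$, the exterior derivative of the formula for $K_a$ is
\[
F=\lambda^{-1}(\wt F+2\wt\rho^{\,-1}\Omega)=\wt F'.
\]
The vectors $E$ and $\wt K$ are orthogonal, have squared lengths $\wt\rho$ and $\wt\rho/4$, and annihilate $F$. Squaring $\wt F=\lambda F-2\wt\rho^{\,-1}\Omega$ therefore yields
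\[
F^2_{ab}=\lambda^{-1}\bigl(\wt F^2_{AB}-\wt\rho^{\,-1}E_AE_B-4\wt\rho^{\,-1}\wt K_A\wt K_B\bigr),\qquad |F|^2=|\wt F|^2-2 .
\]
Substituting these identities into \eqref{E}, we obtain $E'=\wt E$.

Next, contract the formula for $R'_{abcd}$ with $K^a$ and use the Killing identity for both metrics. This gives
\[
\nabla'_bF_{cd}=\lambda^{-1}\wt\nabla_B\wt F_{CD}-g'_{b[c}K_{d]}.
\]
When we insert this, \eqref{gg} and \eqref{cone-rules} into \eqref{L}, the terms $K_{[a}g'_{b][c}K_{d]}$ cancel. What remains is the first line of $\wt L$ plus
\[
\tfrac12g'_{c[a}g'_{b]d}+\tfrac12F_{c[a}F_{b]d}-K_{[a}F^2_{b][c}K_{d]}.
\]
The first summand is the second line of $\wt L$. Since $\Omega$ is decomposable, $\Omega_{C[A}\Omega_{B]D}=-\frac12\Omega_{AB}\Omega_{CD}$, so the second summand is the third line of $\wt L$ minus $16\wt\rho^{\,-4}\Omega_{AB}\Omega_{CD}$. The last summand is the fourth line plus the same quantity. Hence $L=\wt L$.

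Finally, $\wt\mu=u\lambda^{5/2}\mu=2\lambda^3\mu$. Raising two indices gives $-\wt\rho^{\,-1}\wt\mu_{AB}{}^{PQ}=\frac12\mu_{ab}{}^{pq}$, so the two operators $*$ agree.
\end{proof}

\subsection{Proof of Theorem \ref{ambient}}
The three ambient tensors become smooth after multiplication by a power of $\rho$. They therefore vanish to infinite order at $\rho=0$ if and only if they do so from the side $\rho<0$. By Proposition \ref{dictionary}, this happens exactly when the metric $g'$ in \eqref{cone} satisfies the equations of Theorem \ref{Poincare}.

For existence, insert into \eqref{ambient-normal} the family $h_\rho$ of \S\ref{sec-proof}, which is $S^1$-invariant and satisfies \eqref{hKK}. Conversely, given any solution and any $\theta$, a $\mathbb C^*$-equivariant diffeomorphism brings the solution to the form \eqref{ambient-normal}. By the uniqueness proved in \S\ref{sec-proof}, the Taylor series of $h_{-2r^2}$ is the universal series \eqref{gr}. This determines the Taylor series of $h_\rho$, and completes the proof. \qed

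\begin{thebibliography}{GJMS}

\bibitem[AHS]{AHS} M. F. Atiyah, N. J. Hitchin and I. M. Singer, \emph{Self-duality in four-dimensional Riemannian geometry}, Proc. Roy. Soc. London Ser. A \textbf{362} (1978), 425--461.

\bibitem[B]{B} O. Biquard, \emph{Sur les vari\'et\'es CR de dimension 3 et les twisteurs}, Ann. Inst. Fourier \textbf{57} (2007), 1161--1180; arXiv:math/0601754.

\bibitem[CJD]{CJD} R. Capovilla, T. Jacobson and J. Dell, \emph{Gravitational instantons as $SU(2)$ gauge fields}, Classical Quantum Gravity \textbf{7} (1990), L1--L3.

\bibitem[F]{F} C. Fefferman, \emph{Monge-Amp\`ere equations, the Bergman kernel, and geometry of pseudoconvex domains}, Ann. of Math. \textbf{103} (1976), 395--416.

\bibitem[FG]{FG} C. Fefferman and C. R. Graham, \emph{The ambient metric}, Ann. of Math. Stud. 178, Princeton University Press, 2012.

\bibitem[Fi]{Fi} J. Fine, \emph{A gauge theoretic approach to the anti-self-dual Einstein equations}, arXiv:1111.5005.

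\bibitem[FHKS]{FHKS} J. Fine, Y. Herfray, K. Krasnov and C. Scarinci, \emph{Asymptotically hyperbolic connections}, Classical Quantum Gravity \textbf{33} (2016), 185002; arXiv:1512.07109.

\bibitem[GG]{GG} A. R. Gover and C. R. Graham, \emph{CR invariant powers of the sub-Laplacian}, J. Reine Angew. Math. \textbf{583} (2005), 1--27.

\bibitem[GJMS]{GJMS} C. R. Graham, R. Jenne, L. J. Mason and G. A. J. Sparling, \emph{Conformally invariant powers of the Laplacian, I: Existence}, J. London Math. Soc. \textbf{46} (1992), 557--565.

\bibitem[Lee1]{Lee1} J. M. Lee, \emph{The Fefferman metric and pseudohermitian invariants}, Trans. Amer. Math. Soc. \textbf{296} (1986), 411--429.

\bibitem[Lee2]{Lee2} J. M. Lee, \emph{Pseudo-Einstein structures on CR manifolds}, Amer. J. Math. \textbf{110} (1988), 157--178.

\bibitem[Mar1]{Mar1} T. Marugame, \emph{Self-dual Einstein ACH metrics and CR GJMS operators in dimension three}, Pacific J. Math. \textbf{301} (2019), 519--546; arXiv:1802.01264.

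\bibitem[Mar2]{Mar2} T. Marugame, \emph{Ambient and Poincar\'e metrics for CR $3$-manifolds associated with the self-dual Einstein ACH metric}, arXiv:2608.29148.

\bibitem[Mat]{Mat} Y. Matsumoto, \emph{Asymptotics of ACH-Einstein metrics}, J. Geom. Anal. \textbf{24} (2014), 2135--2170.

\bibitem[ON]{ON} B. O'Neill, \emph{Semi-Riemannian geometry with applications to relativity}, Academic Press, 1983.

\bibitem[P]{P} J. F. Pleba\'nski, \emph{On the separation of Einsteinian substructures}, J. Math. Phys. \textbf{18} (1977), 2511--2520.

\bibitem[S]{S} J. Samuel, \emph{Gravitational instantons from the Ashtekar variables}, Classical Quantum Gravity \textbf{5} (1988), L123--L125.

\end{thebibliography}

\end{document}
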